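\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title{On the Rigidity of Graded Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13D02; Secondary: 13D03, 16E45, 16S37.}

\keywords{Graded deviations, minimal model, Koszul algebra, regular sequence, regularity, syzygies of the residue field.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{construction}[thm]{\bf Construction}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\newtheorem{question}[thm]{\bf Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\gr}{gr}

\def\ls{\leqslant}
\def\gs{\geqslant}
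\def\ee{\varepsilon}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\oH{\overline{H}}

\begin{document}

\begin{abstract}
A standard graded commutative algebra is Koszul precisely when its graded deviations $\ee_{ij}$ vanish for $i\neq j$. We study the algebras for which only finitely many of these off-diagonal deviations are non-zero. In characteristic zero, we prove that they are exactly the quotients of Koszul algebras by regular sequences, as conjectured by DeBellevue, and that for all other algebras the off-diagonal deviations grow exponentially. Over any field, we answer a question of Ferraro: if an algebra is not Koszul, then every non-zero direct summand of a syzygy of its residue field has infinite regularity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, the standard graded ring $S=k[T_1,\ldots,T_n]$, and its ideal $\fn=(T_1,\ldots,T_n)$. We consider a graded quotient $R=S/I$ with $I\subseteq\fn^2$, and write $\fm=\fn R$. The Betti numbers $\beta^R_{ij}(k)=\dim_k\Tor_i^R(k,k)_j$ carry the same information as the graded deviations $\ee_{ij}=\ee_{ij}(R)$, which are the exponents in the expansion
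\begin{equation}\label{product}
\sum_{i,j}\beta^R_{ij}(k)s^it^j=\frac{\prod_{i\text{ odd},\,j}(1+s^it^j)^{\ee_{ij}}}{\prod_{i\text{ even},\,j}(1-s^it^j)^{\ee_{ij}}}.
\end{equation}

Two classes of rings are recognized by the vanishing of these numbers. The ring $R$ is a complete intersection if and only if $\ee_{ij}=0$ for $i\gs3$, and it is Koszul if and only if $\ee_{ij}=0$ for $i\neq j$. The first criterion is rigid. Gulliksen \cite{Gulliksen} proved that vanishing for $i\gg0$ suffices, and Halperin \cite{Halperin} that vanishing for a single $i\gs3$ suffices. When the criterion fails, the deviations grow exponentially (cf. \cite[Section 8.2]{Avramov}).

Less is known about the off-diagonal deviations, that is, those with $i\ne j$. Avramov and Peeva \cite{AvramovPeeva} showed that $R$ is Koszul as soon as $k$ has finite regularity over $R$. Ferraro \cite{Ferraro} asked whether $k$ can be replaced here by a non-zero direct summand of one of its syzygies, in analogy with the theorems of Dutta \cite{Dutta} and Martsinkovsky \cite{Martsinkovsky} on projective dimension. He proved this for complete intersections, and showed in general that a summand of finite regularity forces the off-diagonal deviations to vanish for $i\gg0$. DeBellevue \cite{DeBellevue} then proved that they vanish for all $i\gs3$ if and only if $R$ is a Koszul algebra modulo a regular sequence. He conjectured the counterpart of Gulliksen's theorem, namely that vanishing for $i\gg0$ is enough.

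In Theorem \ref{rigidity} we prove this conjecture in characteristic zero. It follows from a property of minimal models, Theorem \ref{terminal}: every variable of homological degree at least two occurs in the differential of another variable. In characteristic $p>0$ we do not settle the conjecture. We show that the last off-diagonal deviation $\ee_{ij}$ of a counterexample would satisfy $i\equiv2\pmod{2p}$ and $p\mid j$.

The remaining results hold over every field. In Theorem \ref{growth} we prove that if infinitely many off-diagonal deviations are non-zero, then their partial sums grow exponentially. In Theorem \ref{summands} we answer Ferraro's question affirmatively.

\section{Preliminaries}\label{prelim}

Our reference for DG algebra resolutions is \cite{Avramov}; see \cite{AvramovPeeva} for the graded setting. All DG algebras are strictly graded commutative and have a homological degree $|\cdot|$ and an internal degree $\deg(\cdot)$. The differential $\partial$ lowers the first by one and preserves the second. Variables and DG ideals are bi-homogeneous. Square brackets denote the adjunction of exterior and polynomial variables, and angle brackets that of exterior and divided power variables.

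A {\bf minimal algebra} is a DG algebra $k[x_1,x_2,\ldots]$ with $\partial(x_r)\in(x_1,x_2,\ldots)^2$ for all $r$. We require the variables to have positive internal degree, with finitely many in each homological degree, and we list them so that $|x_1|\ls|x_2|\ls\cdots$. A {\bf minimal model} of $R$ is a minimal algebra $S[X]$, whose variables $X$ have positive homological degree, together with a quasi-isomorphism of $S$-algebras $S[X]\to R$.

\begin{thm}[{\cite[Section 7.2]{Avramov}}]\label{model}
The ring $R$ has a minimal model. In any minimal model $S[X]$ and for every $i\gs1$, the number of variables $x\in X$ with $|x|=i$ and $\deg x=j$ is $\ee_{i+1,j}(R)$.
\end{thm}

The variables $T_1,\ldots,T_n$ account for $\ee_{11}=n$, and $\ee_{1j}=0$ for $j\neq1$. We will use the following standard resolution of $k$.

\begin{construction}\label{closure}
Given a minimal algebra $k[x_1,x_2,\ldots]$, we build DG algebras $F_r=k[x_1,\ldots,x_r]\langle Y_1,\ldots,Y_r\rangle$ with $H(F_r)=k$, starting from $F_0=k$. The cycle $\partial(x_r)$ lies in $F_{r-1}$, so there is $u_r\in F_{r-1}$, of the same bi-degree as $x_r$, with $\partial(u_r)=\partial(x_r)$. Set $\partial(Y_r)=x_r-u_r$. Then
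$$F_r\cong F_{r-1}\otimes_k k[x_r-u_r]\langle Y_r\rangle,$$
and the second factor has homology $k$.
\end{construction}

The next statement is a form of the mapping theorem of F\'elix and Halperin \cite{FelixHalperin}. Its proof is modeled on arguments in \cite[Sections 6.3, 7.2]{Avramov}.

\begin{prop}\label{mapping}
Let $S[X]$ be a minimal model of $R$. Let $W\subseteq X$ be such that $J=\fn S[X]+(X\setminus W)$ is a DG ideal, and set $k[W]=S[X]/J$. Then any product of $n+1$ classes of positive homological degree in $H(k[W])$ is zero.
\end{prop}

\begin{proof}
Apply Construction \ref{closure} to $S[X]$, with $x_l=T_l$ and $u_l=0$ for $l\ls n$. Let $F'_r\subseteq F_r$ be obtained by omitting the $Y_l$ with $x_l\in W$. We choose the $u_r$ so that $F'_r$ is a DG subalgebra and the projection $F'_r\to k[W\cap\{x_1,\ldots,x_r\}]$ is a quasi-isomorphism. Assume this holds for $r-1$. If $x_r\in W$, then we adjoin $x_r$ on both sides and any $u_r$ will do. If $x_r\notin W$, then $\partial(x_r)$ lies in the kernel of the previous projection. This kernel is exact, and we take $u_r$ in it.

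Now take unions over $r$ and apply $R\otimes_{S[X]}-$, which preserves the homology of semi-free modules. We obtain DG algebras $R\langle Y'\rangle\subseteq R\langle Y\rangle$ with homology algebras $H(k[W])$ and $k$. By \eqref{product} and Theorem \ref{model}, the ranks of the free resolution $R\langle Y\rangle$ are the Betti numbers of $k$, so it is minimal. Hence a cycle $c\in R\langle Y'\rangle$ with $|c|>0$ belongs to $\fm R\langle Y\rangle\cap R\langle Y'\rangle=\fm R\langle Y'\rangle$. Writing $c=\sum_{l=1}^nT_la_l$ we get
$$c-\partial\Big(\sum_{l=1}^nY_la_l\Big)=\sum_{l=1}^nY_l\,\partial(a_l).$$
Thus the class of $c$ is represented in the ideal $(Y_1,\ldots,Y_n)$, whose $(n+1)$-st power is zero.
\end{proof}

Lastly, the Yoneda algebra $\Ext_R(k,k)$ is the enveloping algebra of the {\bf homotopy Lie algebra} $\pi(R)$, which has dimension $\ee_{ij}(R)$ in bi-degree $(i,j)$. Filter $\Ext_R(k,k)$ by the length of words in $\pi(R)$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded ring is the tensor product of the polynomial ring on the even part of $\pi(R)$ and the exterior algebra on the odd part (cf. \cite[Sections 10.1, 10.2]{Avramov}).

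\section{Terminal variables}\label{SectionTerminal}

Let $S[X]$ be a minimal model of $R$. We call a variable $y\in X$ {\bf terminal} if it does not occur in $\partial(x)$ for any $x\in X$. Such variables appear in homological degree one when a regular element is factored out. In this section we show that in characteristic zero they appear in no other degree.

\begin{thm}\label{terminal}
Let $y$ be a terminal variable in a minimal model of $R$. Then $|y|$ is odd. Moreover:
\begin{enumerate}
\item If $\ch k=0$, then $|y|=1$.
\item If $\ch k=p>0$ and $|y|>1$, then $|y|\equiv1\pmod{2p}$ and $p\mid\deg y$.
\end{enumerate}
\end{thm}

We begin with the two easier assertions.

\begin{proof}[Proof that $|y|$ is odd, and proof of (2)]
Proposition \ref{mapping} applies to $W=\{y\}$, and $k[y]$ has zero differential. So $y$ is nilpotent, that is, $|y|$ is odd.

Assume $|y|>1$ and set
$$A=S[X\setminus\{y\}],\qquad z=\partial(y),\qquad d=|z|,\qquad w=\deg z.$$
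Then $A$ is a DG subalgebra, $z\in A$, and $d$ is even and positive. The homology sequence of $0\to A\to A[y]\to Ay\to0$ shows that $H_0(A)=R$ and that multiplication by $z$ is a bijection $H_{i-d}(A)\to H_i(A)$ for $i>0$. Therefore $H(A)$ is a polynomial ring:
\begin{equation}\label{HA}
H(A)=R[z].
\end{equation}

Suppose $\ch k=p$, and let $\psi\colon H(A)\to k[z]$ be reduction modulo $\fm$. If $z=\sum c_\mu\mu$ is the expansion in monomials, then $z^p=\sum c_\mu^p\mu^p$, and $\mu^p=0$ when $\mu$ involves an odd variable. For each even variable $x$, including the $T_l$, the element $x^p$ is a cycle. Since $\psi(z^p)\neq0$, some monomial of $z$ consists of even variables $x$ with $\psi(x^p)\ne0$. Each of these satisfies $p|x|=ad$ and $p\deg x=aw$ for an integer $a\gs1$. The monomial has at least two factors, so $a<p$. As $|x|$ is even, $p$ divides both $d/2$ and $w$.
\end{proof}

For the rest of the section we assume, towards a contradiction, that $\ch k=0$ and $|y|>1$, and we keep the notation $A,z,d,w$. After extending scalars, $k$ is algebraically closed. We will factor out the variables of $A$ one at a time and show that no step changes the idempotents of the homology at $z=1$. This is absurd, because $z$ eventually becomes zero. The idea of following idempotents along such quotients, with a finiteness property of derivations to control new classes, is adapted from Mathew's work on residue fields of rational ring spectra \cite{Mathew}.

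On any graded $k[z]$-module $M$, multiplication by $z-1$ is injective. Hence the functor $M\mapsto M/(z-1)M$ is exact and commutes with homology. A homogeneous element has zero image in $M/(z-1)M$ if and only if it is killed by a power of $z$. For a DG $A$-module $B$ we put
$$\oH(B)=H(B)/(z-1)H(B).$$
This space is still graded by the parity of the homological degree and by
$$\rho=d\cdot\deg(\cdot)-w\cdot|\cdot|,$$
since $\rho(z)=0$. When $B$ is a DG quotient of $A$, let $C(B)$ be the commutative subring of $\oH(B)$ consisting of the even elements with $\rho=0$. We say that $B$ is {\bf $\boldsymbol z$-connected} if $C(B)$ has exactly two idempotents; in particular, $C(B)\ne0$.

\begin{lemma}\label{nilpotent}
Let $B$ be a DG quotient of $A$ and let $J\subseteq B$ be a nilpotent DG ideal. Then $B$ is $z$-connected if and only if $B/J$ is.
\end{lemma}

\begin{proof}
We may assume $J^2=0$, so that $J$ is a DG module over $B/J$. In the exact sequence
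$$\oH(J)\longrightarrow\oH(B)\longrightarrow\oH(B/J)\stackrel{\delta}{\longrightarrow}\oH(J)$$
the map $\delta$ is a derivation, by the Leibniz rule. An idempotent $e\in C(B/J)$ satisfies $(1-2e)\delta(e)=0$, hence $\delta(e)=0$. So all idempotents of $C(B/J)$ lie in the image of $C(B)$. The kernel of $C(B)\to C(B/J)$ has square zero, thus they lift uniquely to idempotents of $C(B)$.
\end{proof}

\begin{lemma}\label{start}
The DG algebra $K=A/\fn A$ is $z$-connected, and $\dim_k\oH(K)<\infty$.
\end{lemma}

\begin{proof}
Pick $m$ with $md>w$ and set $B=A/(T_1^m,\ldots,T_n^m)$. Since $A$ is free over $S$, the natural map to $B$ from the Koszul complex $A\langle e_1,\ldots,e_n\rangle$, where $\partial(e_l)=T_l^m$, is a quasi-isomorphism. By \eqref{HA}, the homology of $A$ lies in degrees $\rho\gs0$, and its part with $\rho=0$ is $k[z]$. The complex $A\langle e_1,\ldots,e_n\rangle/A$ has a finite filtration with quotients $Ae_{l_1}\cdots e_{l_h}$, where $h\gs1$. As $\rho(e_l)=md-w>0$, its homology lies in degrees $\rho>0$. The connecting map raises $\rho$ by $w$, so $H(A)\to H(B)$ is bijective in degree $\rho=0$. Thus $C(B)=k$, and $K$ is $z$-connected by Lemma \ref{nilpotent}.

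The space $H(K)/zH(K)$ embeds in $H(K[y])=\Tor^S(R,k)$, which has finite dimension. By Nakayama's lemma, $H(K)$ is finitely generated over $k[z]$.
\end{proof}

Write the minimal algebra $K$ as $k[x_1,x_2,\ldots]$, with $0<|x_1|\ls|x_2|\ls\cdots$, and set $K_r=K/(x_1,\ldots,x_r)$. Note that $x_{r+1}$ is a cycle of $K_r$. The space $\oH(K_r)$ need not have finite dimension, and the next lemma makes up for this.

\begin{lemma}\label{algebraic}
If $x=x_{r+1}$ is an even variable, then its class in $\oH(K_r)$ is algebraic over $k$.
\end{lemma}

\begin{proof}
Let $E=k[x_1,\ldots,x_r]$, and let $F=F_r$ and $u_1,\ldots,u_{r+1}$ be given by Construction \ref{closure} for $K$. Since $\ch k=0$, we have $F=E[Y]$ with $Y=\{Y_1,\ldots,Y_r\}$. As $K$ is semi-free over $E$, the map $K[Y]=F\otimes_EK\to K_r$ is a quasi-isomorphism.

\smallskip
\emph{Step 1: derivations of $F$.} We claim that no $u_l$ has a linear term in $Y$. By induction, the linear part of $\partial(Y_i)$, for $i<l$, is $x_i$ plus a combination of $x_1,\ldots,x_{i-1}$. These linear parts are independent. Since $\partial(u_l)=\partial(x_l)$ and the $\partial(x_i)$ have no linear part, the claim follows.

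Consider the map $\Der_E(F,F)\to\Der_E(F,k)$ between complexes of $E$-linear derivations. Filter both sides by the subcomplexes of derivations vanishing on $Y_1,\ldots,Y_i$. On the successive quotients the map is a shift of $F\to k$, so it is a quasi-isomorphism. By the claim, $\Der_E(F,k)$ has zero differential. Hence there are bi-homogeneous $E$-linear chain derivations $\theta_1,\ldots,\theta_r$ of $F$ such that $|\theta_i|=-|Y_i|$, $\theta_i(Y_i)=1$, and $\theta_i(Y_l)$ has no constant term for $l\neq i$. Extend them $K$-linearly to $K[Y]$. They induce derivations of $H(K_r)$ and of $\oH(K_r)$. Let $N\subseteq\oH(K_r)$ be the intersection of their kernels.

\smallskip
\emph{Step 2: all powers of $x$ lie in $N$.} The algebra $K_r$ is zero in homological degrees strictly between $0$ and $|x|$. So $\theta_i$ kills the class of $x$, except possibly when $|Y_i|=|x|$. In that case represent the class by the cycle $x-u_{r+1}$ of $K[Y]$. Its image under $\theta_i$ is, up to sign, the coefficient of $Y_i$ in $u_{r+1}$, which is zero by Step 1. Thus $x\in N$, and $N$ is a subalgebra.

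\smallskip
\emph{Step 3: $N$ has finite dimension.} Give weight $0$ to $K$ and weight $\omega(Y_l)=2|Y_l|-1$ to $Y_l$. A monomial of $F$ of homological degree $h>0$ has weight less than $2h$. Therefore the terms of $\partial(Y_l)$ have weight less than $\omega(Y_l)$. Likewise, for $l\ne i$ the terms of $\theta_i(Y_l)$ have weight less than $\omega(Y_l)-\omega(Y_i)$.

Filter the differential module $K[Y]/(z-1)$, whose homology is $\oH(K_r)$, by increasing weight. By the previous paragraph, the initial form of the differential is the differential of $K/(z-1)$, and the initial form of $\theta_i$ is $\partial/\partial Y_i$. The filtration is exhaustive and bounded below, so its spectral sequence converges. It exhibits $\gr\oH(K_r)$ as a graded subquotient of
$$\oH(K)\otimes_kk[Y],$$
as a module over the algebra $P$ generated by the operators $\partial/\partial Y_i$.

The ring $P$ is Noetherian, and in characteristic zero $k[Y]$ is its graded dual. By Lemma \ref{start}, the graded submodules of $\gr\oH(K_r)$ then satisfy the descending chain condition. In particular, the subspace killed by all the $\partial/\partial Y_i$ has finite dimension. This subspace contains $\gr N$, so $\dim_kN<\infty$. By Step 2, the powers of $x$ are linearly dependent.
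\end{proof}

\begin{proof}[Proof of Theorem \ref{terminal}(1)]
Let $x_1,\ldots,x_t$ be the variables of $K$ of homological degree less than $d$. Every monomial of $z$ has at least two factors, so $z$ maps to zero in $K_t$, and $C(K_t)=0$. We reach a contradiction by showing that $K_r$ is $z$-connected for all $r\ls t$. The case $r=0$ is Lemma \ref{start}. Assume that $K_r$ is $z$-connected for some $r<t$, and put $x=x_{r+1}$.

If $|x|$ is odd, then the DG ideal $(x)$ of $K_r$ has square zero and Lemma \ref{nilpotent} applies.

Let $|x|$ be even. We first show that the class $\xi\in\oH(K_r)$ of $x$ is nilpotent. It is algebraic by Lemma \ref{algebraic}, which suffices when $\rho(x)\neq0$, as its powers then have distinct degrees. When $\rho(x)=0$, the ring $k[\xi]\subseteq C(K_r)$ has finite dimension and exactly two idempotents. Hence there is a unique $c\in k$ such that $\xi-c$ is nilpotent. Let $\zeta\in k$ be a primitive $d$-th root of unity. Multiplication by $\zeta^i$ on $H_i(K_r)$ fixes $z$, so it induces an automorphism of $C(K_r)$, which sends $\xi$ to $\zeta^{|x|}\xi$. It follows that $c=\zeta^{|x|}c$. Since $0<|x|<d$, we get $c=0$.

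Thus $z^bx^m=\partial(e)$ for some $b,m\gs1$ and some bi-homogeneous $e\in K_r$ of odd degree. Multiplication by $x^m$ is injective on $K_r$ and zero on $\oH(K_r)$, so there is an exact sequence of $\oH(K_r)$-modules
$$0\longrightarrow\oH(K_r)\longrightarrow\oH(K_r/(x^m))\longrightarrow\oH(K_r)\longrightarrow0.$$
The class of $e$ in the middle term maps to $1$, hence that term equals $\oH(K_r)\oplus\oH(K_r)e$. As $e^2=0$, the ring $C(K_r)$ is the quotient of $C(K_r/(x^m))$ by an ideal of square zero. So $K_r/(x^m)$ is $z$-connected, and by Lemma \ref{nilpotent} so is $K_{r+1}=K_r/(x)$.
\end{proof}

\begin{remark}
It matters that the model resolves a ring. The minimal algebra $k[v,y]$ with $|v|=2$ and $\partial(y)=v^3$ has finite-dimensional homology and a terminal variable of degree $7$. Here it is Lemma \ref{start} that fails, because $C(K)=k[v]/(v^3-1)$.
\end{remark}

\section{Rigidity and growth of off-diagonal deviations}

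We now derive the results announced in the introduction. Fix a minimal model $S[X]$ of $R$. A variable $x$ is {\bf diagonal} if $\deg x=|x|+1$, and {\bf off-diagonal} otherwise; the $T_l$ are diagonal. By Theorem \ref{model}, the off-diagonal variables are counted by the off-diagonal deviations.

\begin{remark}\label{diagonal}
The differential raises the quantity $\deg(\cdot)-|\cdot|$ by one. For $x\in X$ we have $\partial(x)\ne0$, since otherwise $x$ would be a boundary, contrary to minimality. Each monomial of $\partial(x)$ has at least two factors, so $\deg x-|x|\gs1$ by induction. If equality holds, then each monomial is a product of two diagonal variables. Hence $\ee_{ij}=0$ for $j<i$, and the diagonal variables generate a DG subalgebra $D$ of $S[X]$. In particular, if there are finitely many off-diagonal variables, then those of largest homological degree are terminal.
\end{remark}

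The equivalence of (ii) and (iii) below is DeBellevue's theorem \cite{DeBellevue}; we include a short proof.

\begin{thm}\label{rigidity}
Let $R=S/I$ with $I\subseteq\fn^2$ homogeneous. If $\ch k=0$, then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\ee_{ij}(R)=0$ for all $i\gg0$ and all $j\neq i$;
\item[(ii)] $\ee_{ij}(R)=0$ for all $i\gs3$ and all $j\neq i$;
\item[(iii)] $R\cong Q/(f_1,\ldots,f_c)$, where $Q$ is a Koszul algebra and $f_1,\ldots,f_c$ is a possibly empty $Q$-regular sequence of forms of degree at least two.
\end{enumerate}
If $\ch k=p>0$, then {\rm(ii)} and {\rm(iii)} are still equivalent. If moreover {\rm(i)} holds and {\rm(ii)} fails, then every non-zero off-diagonal $\ee_{ij}(R)$ with $i$ maximal satisfies $i\equiv2\pmod{2p}$ and $p\mid j$.
\end{thm}

\begin{proof}
Assume (i), and let $\ee_{ij}\neq0$ be off-diagonal with $i$ maximal. By Remark \ref{diagonal} there is a terminal variable $y$ with $|y|=i-1$ and $\deg y=j$. Theorem \ref{terminal} now gives (ii) in characteristic zero, and the last assertion in characteristic $p$. Clearly (ii) implies (i).

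Assume (ii). Then $S[X]=D[y_1,\ldots,y_c]$ with $|y_l|=1$. Put $f_l=\partial(y_l)\in S$ and $D_l=D[y_1,\ldots,y_l]$. There are exact sequences
$$H_{i+1}(D_l)\longrightarrow H_i(D_{l-1})\stackrel{f_l}{\longrightarrow}H_i(D_{l-1})\longrightarrow H_i(D_l).$$
If $D_l$ has no homology in positive degrees, then the same holds for $D_{l-1}$ by Nakayama's lemma, and $f_l$ is regular on $H_0(D_{l-1})$. By descending induction, $D$ is a minimal model of $Q=H_0(D)$ and $f_1,\ldots,f_c$ is $Q$-regular. All variables of $D$ are diagonal, so $Q$ is Koszul.

Assume (iii). Adjoining to a minimal model of $Q$ variables of degree one that kill $f_1,\ldots,f_c$ produces a minimal model of $R$. Only the new variables can be off-diagonal, so (ii) holds.
\end{proof}

We turn to the case where (i) fails. The second half of the next proof is the counting argument of F\'elix, Halperin, and Thomas \cite{FHT} (see also \cite[Section 8.2]{Avramov}), applied to the off-diagonal variables.

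\begin{thm}\label{growth}
Let $k$ be any field. If infinitely many off-diagonal deviations of $R$ are non-zero, then there is a real number $\gamma>1$ such that
$$\sum_{i\ls N}\sum_{j\neq i}\ee_{ij}(R)\gs\gamma^N\qquad\text{for all }N\gg0.$$
\end{thm}

\begin{proof}
Let $V$ be the infinite set of off-diagonal variables. Let $\lambda(m)$ be the number of $x\in V$ with $m\ls|x|\ls2m$, and put $q=n+1$.

If $x\in V$ is even, then a pure power of $x$ occurs in some $\partial(x')$, for otherwise $W=\{x\}$ would contradict Proposition \ref{mapping}. The variable $x'$ is odd, has $|x'|>|x|$, and lies in $V$ by Remark \ref{diagonal}. Hence $V$ contains infinitely many odd variables.

We show that $\lambda$ is unbounded. Suppose that $\lambda(m)\ls b$ for all $m$. Choose odd variables $v_1,\ldots,v_{(b+1)q}$ in $V$ with $|v_l|>|v_1|+\cdots+|v_{l-1}|$. Call a set $L$ of at least two indices \emph{bad} if $1+\sum_{l\in L}|v_l|$ is the homological degree of a variable in $V$. The sets $L$ with largest element $l$ give distinct numbers in the interval $[\,|v_l|,2|v_l|\,]$, so at most $b$ of them are bad. For each bad set, join its largest element to one of its other elements. In the resulting graph each index has at most $b$ smaller neighbors, so the graph can be colored with $b+1$ colors. Let $W$ consist of $q$ variables whose indices have the same color. No bad set is contained among these indices, so by Remark \ref{diagonal} no $\partial(x)$ contains a monomial in $W$ alone. Then $k[W]$ is a DG quotient of $S[X]$ with zero differential, and the product of its $q$ variables is non-zero. This contradicts Proposition \ref{mapping}.

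Now let $m$ be such that $\lambda=\lambda(m)\gs q$. By Remark \ref{diagonal}, Proposition \ref{mapping} applies to the quotient $B=k[x\in V:|x|\gs m]$. The $\lambda$ variables of $B$ of homological degree at most $2m$ are cycles, by minimality. Let $B^{(i)}$ be the span of the monomials of length $i$ in these variables. Then $B^{(q)}$ consists of boundaries, so it lies in the ideal generated by the $\partial(x)$. If $\partial(x)$ has a component in $B^{(i)}$, then $i\gs2$ and $im+1\ls|x|\ls2im+1$. Projecting onto $B^{(q)}$ and comparing dimensions yields
$$\Big(\frac{\lambda}{q}\Big)^q\ls\binom{\lambda}{q}\ls\dim_kB^{(q)}\ls\sum_{i=2}^q\lambda^{q-i}\,\lambda(im+1).$$
Thus, with $c=q^{-q-1}$, there is an $i$ such that $2\ls i\ls q$ and
$$c\,\lambda(im+1)\gs c^2\lambda(m)^i\gs(c\,\lambda(m))^i.$$

Start from $m_0$ with $c\,\lambda(m_0)\gs2$ and iterate, setting $m_{t+1}=i_tm_t+1$. Since $m_{t+1}+1\ls i_t(m_t+1)$, we obtain $\lambda(m_t)\gs2^{(m_t+1)/(m_0+1)}$. For large $N$, choose $t$ with $2m_t+1\ls N<2m_{t+1}+1$. Then $N<2q(m_t+1)$, and the sum in the statement is at least $\lambda(m_t)$. So we may take $\gamma=2^{1/(2q(m_0+1))}$.
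\end{proof}

\begin{example}
Suppose that $\ch k=0$ and that $I$ is generated by quadrics, so that $\ee_{2j}(R)=0$ for $j\ne2$. By Theorems \ref{rigidity} and \ref{growth}, either $R$ is Koszul or the partial sums of its off-diagonal deviations grow exponentially. This growth can begin arbitrarily late. Indeed, Roos \cite{Roos} constructed non-Koszul algebras over which the resolution of $k$ is linear for any prescribed number of steps. In particular, condition (i) of Theorem \ref{rigidity} cannot be weakened to vanishing for a single $i\gs3$.
\end{example}

The {\bf regularity} of a finitely generated graded $R$-module $M$ is
$$\reg_RM=\sup\{j-i\mid\Tor_i^R(M,k)_j\neq0\}.$$
It is finite for all $M$ when $R$ is Koszul (cf. \cite{AvramovEisenbud}). Let $\Omega^m$ be the $m$-th syzygy in the minimal free resolution of $k$ over $R$. The passage from regularity to deviations in the next proof follows Ferraro \cite{Ferraro}.

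\begin{thm}\label{summands}
Let $k$ be any field and assume that $R$ is not Koszul. If $M$ is a non-zero graded quotient of $\Omega^m$ for some $m\gs0$, for instance a direct summand, then $\reg_RM=\infty$.
\end{thm}

\begin{proof}
Suppose that $\reg_RM<\infty$, and set $U=\Ext_R(k,k)$. The surjection $\Omega^m\to M$ and the connecting maps give a homomorphism of left $U$-modules $\Ext_R(M,k)\to U$. It is injective on $\Ext^0_R(M,k)\neq0$, so its image contains a bi-homogeneous element $u\neq0$. By finiteness of the regularity, $au=0$ whenever $a\in U$ has bi-degree $(i,j)$ with $j-i$ large enough.

Fix a bi-homogeneous basis of $\pi(R)$, and let $\bar u$ be the initial form of $u$ in the associated graded ring described in Section \ref{prelim}. If $\chi$ is a basis element of even homological degree, then $\chi^h\bar u\neq0$ for all $h$. So $\chi^hu\ne0$ for all $h$, and $\chi$ must have $j=i$. If $\eta_1,\ldots,\eta_h$ are distinct odd basis elements not occurring in $\bar u$, then $\eta_1\cdots\eta_hu\neq0$ for the same reason. So only finitely many odd basis elements have $j>i$.

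Therefore $S[X]$ has finitely many off-diagonal variables, all of even homological degree. There is at least one, because $R$ is not Koszul. By Remark \ref{diagonal} one of them is terminal, which contradicts Theorem \ref{terminal}.
\end{proof}

Our proof of Theorem \ref{terminal}(1) needs a root of unity of order $|y|-1$. No such root exists in the cases left open by Theorem \ref{terminal}(2), and we end with the corresponding problem.

\begin{question}
Does condition (i) of Theorem \ref{rigidity} imply condition (ii) in positive characteristic?
\end{question}

\begin{thebibliography}{99}

\bibitem{Avramov} L. L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AvramovEisenbud} L. L. Avramov and D. Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra 153 (1992).

\bibitem{AvramovPeeva} L. L. Avramov and I. Peeva, \emph{Finite regularity and Koszul algebras}, Amer. J. Math. 123 (2001).

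\bibitem{DeBellevue} M. DeBellevue, Ph.D. thesis, University of Nebraska--Lincoln, 2022.

\bibitem{Dutta} S. P. Dutta, \emph{Syzygies and homological conjectures}, in: Commutative Algebra, Math. Sci. Res. Inst. Publ. 15, Springer, 1989.

\bibitem{FelixHalperin} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. 273 (1982).

\bibitem{FHT} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{The homotopy Lie algebra for finite complexes}, Publ. Math. Inst. Hautes \'Etudes Sci. 56 (1982).

\bibitem{Ferraro} L. Ferraro, \emph{Modules of infinite regularity over commutative graded rings}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{Gulliksen} T. H. Gulliksen, \emph{A homological characterization of local complete intersections}, Compositio Math. 23 (1971).

\bibitem{Halperin} S. Halperin, \emph{The non-vanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987).

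\bibitem{Martsinkovsky} A. Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra 110 (1996).

\bibitem{Mathew} A. Mathew, \emph{Residue fields for a class of rational $E_\infty$-rings and applications}, J. Pure Appl. Algebra 221 (2017).

\bibitem{Roos} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order. Applications to torsion in loop space homology}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993).

\end{thebibliography}

\end{document}
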